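# Quantum voids in Bell scenarios with arbitrarily many binary measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

Requiring some outcomes of a Bell experiment to be impossible can suppress quantum nonlocality altogether, although postquantum nonlocality survives. The faces of the no-signaling polytope on which this happens, called quantum voids, have been classified for two binary measurements per party. We allow any number of binary measurements and identify three combinatorial patterns, each of which guarantees a nonlocal quantum point on a face. Their absence characterizes the voids when one party has at most three settings. It also does so, for any numbers of settings, when the face enforces at most two independent perfect correlations, or enforces one for every setting of a party. For all faces without restriction, we determine which probabilities quantum theory forces to vanish and whether a CHSH inequality can be violated. The criteria can be checked in polynomial time. Finally, for every $d$ we give a face on which any nonlocality certifies local dimension $d$.

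## I. INTRODUCTION

Measurements on entangled systems produce correlations that no local hidden-variable model explains [1,2]. These correlations cannot transmit signals, but the converse fails, as Popescu and Rohrlich showed: many no-signaling correlations have no quantum realization [3]. The quantum set therefore lies strictly between two polytopes, and it is natural to ask where it touches the outer one.

A face of the no-signaling polytope is specified by a list of probabilities that must vanish. Hardy's paradox [4] shows that some faces carry quantum nonlocality. Rai, Duarte, Brito and Chaves [5] named the faces that do not *quantum voids*. They listed all of them in the Clauser-Horne-Shimony-Holt (CHSH) scenario [6], extending results of Fritz [7], used them to witness dimension three, and proposed the extension to larger scenarios. In the CHSH scenario, these faces have since been connected to nonlocality distillation [8] and to self-testing [9]. The classification rests on a reduction to qubits that is unavailable once a party has three settings.

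Less is known in larger scenarios. No nonlocal vertex of a no-signaling polytope is quantum [10]. For two settings with $k$ outcomes, Liu, Chung and Ramanathan excluded certain boundary regions of dimension up to $4k-8$ [11]. For binary outcomes, Cleve, Høyer, Toner and Watrous proved that a face containing a quantum point also contains a local one [12]. Mansfield and Fritz proved that if the zeros of a binary-outcome correlation already contradict locality, then they contain a Hardy paradox [13]. None of these results decides whether a given face is a void. Nor can one expect an answer from a fixed level of the Navascués-Pironio-Acín hierarchy [14], since no level is exact even in the CHSH scenario [15,16].

In this paper we study faces for two parties with any numbers of binary settings. We read each zero as an implication between outcomes and single out three patterns of implications: the *Hardy square*, the *triangle* and the *pentagon*. A face containing one of them is never a void. Our main result is the converse, which covers:

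- every face when one party has at most three settings;
- every face that enforces at most two independent perfect correlations;
- every face on which each setting of one party is perfectly correlated with a setting of the other.

In particular, if a face enforces no perfect correlation and contains any nonlocal quantum point, then it contains a quantum Hardy paradox. The converse remains open for one explicitly described family of faces. Two further results hold for all faces: a complete description of the zero patterns of quantum correlations, and a criterion for CHSH violation. On the applied side, we extend the dimension witness of Ref. [5] from dimension three to every dimension.

## II. PRELIMINARIES

Alice has $m$ settings and Bob has $n$, each with two outcomes. An *event* $u$ is a setting together with one of its outcomes, and $\bar u$ is the opposite outcome of the same setting. A correlation is a list of probabilities $p(u,v)$, where $u$ is an event of Alice and $v$ is an event of Bob. It is *no-signaling* if the marginals $p(u)$ and $p(v)$ are well defined, and *local* if it is a mixture of deterministic no-signaling correlations. We use these terms also for nonnegative multiples of correlations.

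A no-signaling correlation in which one party has at most one nonconstant setting is local. Local correlations obey the CHSH inequalities, which we write as

$$p(a,\bar b')\le p(a,\bar b)+p(\bar a',b)+p(a',\bar b'). \tag{1}$$

A correlation is *quantum* if

$$p(u,v)=\langle E_uE_v\rangle:=\langle\psi|E_uE_v|\psi\rangle ,$$

where $E_u\ge0$, $E_u+E_{\bar u}=1$, and Alice's operators commute with Bob's. This is the most permissive of the usual definitions. All the nonlocal points that we construct are finite dimensional, so our results hold for the other definitions too.

Every face of the no-signaling polytope has the form

$$F=\{p:\ p(u,v)=0\text{ for all }(u,v)\in Z\}$$

for some set $Z$ of pairs of events. We call $F$ a *quantum void* if it contains no nonlocal quantum point.

Let $\mathcal M$ be the von Neumann algebra generated by Alice's operators, so that Bob's lie in the commutant $\mathcal M'$. Compressing to the intersection of the closures of $\mathcal M\psi$ and $\mathcal M'\psi$ leaves $p$ unchanged. We may therefore assume that $\psi$ is cyclic and separating for both algebras. In finite dimension this just means that $\psi$ has full Schmidt rank.

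For a projector $e\in\mathcal M$, let $e^\sharp\in\mathcal M'$ be the projector onto the closure of $\mathcal Me\psi$. It is the support of Bob's state conditioned on $e$. For $Y\in\mathcal M'$,

$$Ye^\sharp=0\iff Ye\psi=0. \tag{2}$$

Hence $e^\sharp e\psi=e\psi$, the map $\sharp$ is monotone and preserves joins, and $e^\sharp=0$ only if $e=0$. The same definition applies with the parties exchanged.

A projector $P\in\mathcal M$ is *mirrored* if $P\psi=P'\psi$ for a projector $P'\in\mathcal M'$. Then $P^\sharp=P'$ and $P'^\sharp=P$. Moreover, $\langle PX\rangle=\langle XP\rangle$ for all $X\in\mathcal M$, as is familiar from synchronous correlations [17]. Complements of mirrored projectors are mirrored. So are meets and joins, because $(PR)^k\psi=(R'P')^k\psi$ and $(PR)^k$ converges strongly to $P\wedge R$.

## III. THE IMPLICATION GRAPH OF A FACE

Let $G$ be the directed graph whose vertices are the events, with arcs $u\to\bar v$ and $v\to\bar u$ for each $(u,v)\in Z$. This is the implication graph of a 2-satisfiability problem [18]. Let $L(u,w)$ be the set of lengths of directed walks from $u$ to $w$, including length zero when $u=w$. If it is nonempty, we write $u\preceq w$ and say that $u$ *implies* $w$. Note that $L(u,w)=L(\bar w,\bar u)$.

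An *assignment* declares one event of each setting true, in such a way that true events imply only true events. Assignments are the deterministic points of $F$. One exists if and only if no event satisfies $u\preceq\bar u\preceq u$ [18].

### A. Shared and private observables

Let $S_u$ be the support projector of $E_u$. Let $K_u=1-S_{\bar u}\le S_u$ be the projector onto the eigenspace of $E_u$ with eigenvalue one.

*Lemma 1.* For every quantum point of $F$:

(i) If $u\preceq\bar u$, then $E_u=0$.

(ii) For each strongly connected component of $G$ with more than one vertex, there is a mirrored projector $P$ such that $E_u=P$ for Alice's events in the component and $E_u=P'$ for Bob's.

(iii) If the events of that component imply $u$, then $P\le K_u$ or $P'\le K_u$, according to the party of $u$.

*Proof.* An arc $u\to w$ gives $E_{\bar w}S_u\psi=0$. By Eq. (2),

$$S_u^\sharp\le K_w\le S_w. \tag{3}$$

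A walk from $u$ to $\bar u$ has even length $2k$. If $w$ is its midpoint, then $u$ reaches both $w$ and $\bar w$ in $k$ steps. Applying $\sharp$ to $S_u$ $k$ times therefore gives a projector below both $K_w$ and $K_{\bar w}$. These are orthogonal, so $S_u=0$. This proves (i).

Along an arc $u\to w$ we have $p(w)-p(u)=\langle E_{\bar u}E_w\rangle\ge0$. On a cycle all these differences vanish, so $E_u\psi=E_uE_w\psi=E_w\psi$. It follows that $E_uE_{\bar u}\psi=E_uE_{\bar w}\psi=0$. Since $\psi$ is separating, (ii) follows. Iterating Eq. (3), with $P^\sharp=P'$ and $P'^\sharp=P$, gives (iii). ∎

By (i), a face without assignments has no quantum point, in agreement with Ref. [12], and is a void. Otherwise we delete every setting that has an event $u\preceq\bar u$. Any event implying such a $u$ also implies its own complement. Hence the quantum points of $F$ are exactly those of the smaller face, extended by constant outcomes. From now on we assume that $F$ is *reduced*, meaning that no event implies its complement.

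Events that imply each other are *equivalent*, and settings with equivalent events form one *observable*. An observable consisting of a single setting is *private*. Any other observable is *shared*: it contains settings of both parties, and these are perfectly correlated. We use the same letter $P$ for an event of a shared observable and for Alice's projector.

Two distinct observables are *related* if an event of one implies an event of the other. The relation $u\preceq w$ is then unique up to contraposition. Indeed, a second relation would give $u\preceq\bar u$, or $\bar w\preceq w$, or the equivalence of $u$ and $w$. The relation is *strong* if $u\preceq P\preceq w$ for a shared event $P$, and *weak* otherwise. Every relation involving a shared observable is strong. For a weak relation $L(u,w)$ is finite, since no walk from $u$ to $w$ meets a cycle.

### B. The zeros forced by quantum theory

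The next lemma builds quantum points from partial data. As in Hardy's ladder argument [19], each implication amounts to one multiplication by the coefficient matrix of the state.

*Lemma 2.* Let $Z$, not necessarily reduced, admit an assignment. Let $D$ be a real positive definite $d\times d$ matrix, and let $V_u\subseteq\mathbb R^d$ be subspaces such that

$$D^kV_u\perp V_v\quad\text{whenever } k\in L(u,\bar v). \tag{4}$$

Then there are projectors $E_u=1-E_{\bar u}$, with ranges containing $V_u$, such that

$$p(u,v)=\|E_uDE_v\|^2/\|D\|^2$$

is a quantum point of the face. The norm is the Hilbert-Schmidt norm.

*Proof.* Let $U_w$ be the span of all $D^kV_u$ with $k\in L(u,w)$. If $k\in L(u,w)$ and $l\in L(v,\bar w)$, then $k+l\in L(u,\bar v)$. Thus $U_w\perp U_{\bar w}$ by Eq. (4). Also $DU_u\subseteq U_w$ for every arc $u\to w$.

Fix an assignment. For each false event $w$, let $E_w$ project onto $U_w$ and put $E_{\bar w}=1-E_w$. Every $E_u$ then has range containing $U_u$. In each pair $(u,v)\in Z$ one event is false, say $u$. Since $DU_u\subseteq U_{\bar v}$, we get $E_vDE_u=0$. The state proportional to $\sum_{ij}D_{ij}|ij\rangle$ yields the stated probabilities. ∎

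We will use the following special case several times. Let $u$ and $v$ belong to different parties, and suppose that neither implies its own complement. Suppose also that $L=L(u,\bar v)$ is finite and $1\notin L$. Put $d=|L|+1$, $D=\mathrm{diag}(1,\dots,d)$ and $e=(1,\dots,1)$. The generalized Vandermonde matrix $(i^k)$, with $1\le i\le d$ and $k\in L\cup\{1\}$, is invertible. So there is a vector $f$ with

$$\langle e|D|f\rangle\ne0,\qquad \langle e|D^k|f\rangle=0\quad(k\in L). \tag{5}$$

Take $V_u=\mathbb Re$, $V_v=\mathbb Rf$, and all other subspaces zero. Lemma 2 gives a quantum point with $p(u,v)>0$.

*Proposition 1.* The probability $p(u,v)$ vanishes at every quantum point of a reduced face if and only if $(u,v)\in Z$ or $u\preceq P\preceq\bar v$ for a shared event $P$.

*Proof.* If $u\preceq P\preceq\bar v$, Lemma 1 gives $S_u\le P$ and $S_v\le1-P'$, so $p(u,v)=0$. If neither condition holds, then $L(u,\bar v)$ is finite and does not contain 1, and Eq. (5) applies. ∎

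Mixing these points gives a quantum point with no other zeros. Proposition 1 thus determines all zero patterns of bipartite quantum correlations with binary outcomes.

## IV. THREE SOURCES OF QUANTUM NONLOCALITY ON A FACE

A *Hardy square* is a sequence $(a,b,a',b')$ of events of four distinct private settings, with $a,a'$ belonging to Alice and $b,b'$ to Bob, such that:

- no two of the settings are strongly related;
- whenever two of them are related, the earlier event implies the later one;
- $a\to b'$ is not an arc.

A *triangle* consists of three distinct observables. The first is shared and is unrelated to the other two. The second can be measured by Alice and the third by Bob, and these two are not strongly related.

A *pentagon* consists of five distinct observables in cyclic order, such that neighbors are unrelated and each party has at most one private observable among them.

The prototypes are known. They are Hardy's paradox [4], the CHSH violations with one perfect correlation [5,9], and the two-qutrit test of Bub and Stairs [20], based on the vectors of Klyachko *et al.* [21]. What has to be shown is that each survives all the other zeros of the face.

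*Proposition 2.* A face with a Hardy square or a triangle contains a quantum point that violates a CHSH inequality. A face with a pentagon contains a nonlocal quantum point.

*Proof. Hardy square.* Add to $Z$ the three pairs on the right of Eq. (1). This adds the arcs $a\to b\to a'\to b'$ and their contrapositives.

Consider a walk in the enlarged graph between events of the four settings, and cut it at every visit to such an event. Each piece is either a new arc or a walk of $G$ that meets no cycle of $G$. Each piece moves strictly forward along $(a,b,a',b')$ or along $(\bar b',\bar a',\bar b,\bar a)$.

No cycle has therefore been created, and an assignment still exists. Moreover, neither $a$ nor $\bar b'$ implies its complement, and $L(a,b')$ is finite and does not contain 1. Equation (5) gives a quantum point with $p(a,\bar b')>0$. It exhibits Hardy's paradox and violates Eq. (1).

*Triangle.* Let $P,u,v$ be events of the three observables. For $(a,b,a',b')=(u,\bar v,\bar P,\bar P)$, Eq. (1) becomes

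$$p(u,P)+p(P,v)-p(u,v)\le p(P). \tag{6}$$

In Lemma 2, assign to $P,u,v$ the lines spanned by unit vectors $|0\rangle,e,f$, and to $\bar P,\bar u,\bar v$ their orthogonal complements. Equivalent events receive the same subspace, and all other subspaces are zero.

If the last two observables are unrelated, take $D=1$ on $\mathbb R^2$ and $e,f=(\sqrt3/2,\pm1/2)$. The left side of Eq. (6) is then $5/8$, and the right side is $1/2$.

Otherwise they are private and weakly related, and we label their events so that $u\preceq\bar v$. Put $L=L(u,\bar v)\cup\{1\}$, $r=|L|$ and $D=\mathrm{diag}(\delta,1,\dots,r)$ with $\delta>0$. Solve

$$\sum_{i=1}^r t_i\,i^k=-\delta^k\qquad(k\in L),$$

and take $e\propto(1,\sqrt{|t_i|})$ and $f\propto(1,\mathrm{sgn}(t_i)\sqrt{|t_i|})$. Then Eq. (4) holds and $p(u,v)=0$. The left side of Eq. (6) equals $2p(P)/(1+\sum_i|t_i|)$. This exceeds $p(P)$ for small $\delta$, because $t_i\to0$ as $\delta\to0$.

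*Pentagon.* Number the observables modulo 5. If two non-neighbors are unrelated, there is a triangle. Otherwise observable $i$ is related to both $i+2$ and $i+3$. Both relations start from the same event $u_i$, since $i+2$ and $i+3$ would otherwise be related. By contraposition, $u_i\preceq\bar u_{i\pm2}$.

An assignment thus makes at most two of the $u_i$ true, and two only if they are neighbors. Hence local points of $F$ satisfy

$$\sum_i p(u_i)-\sum_i p(u_i,u_{i+1})\le1, \tag{7}$$

where the two events of each pair are measured by different parties.

Let $g=(\sqrt5-1)/2$. The circulant matrix with first row $(1,g,0,0,g)$ has eigenvalues $1+2g\cos(2\pi k/5)$. These are nonnegative, and two of them vanish. It is therefore the Gram matrix of five unit vectors $e_i\in\mathbb R^3$. Apply Lemma 2 with $D=1$, $V_{u_i}=\mathbb Re_i$ and $V_{\bar u_i}=e_i^\perp$. The left side of Eq. (7) becomes $5(1-g^2)/3=5g/3>1$. ∎

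## V. CHARACTERIZATION OF THE QUANTUM VOIDS

We now turn to the converse, beginning with a version of the ladder-shortening argument of Ref. [13].

*Lemma 3.* If there is no Hardy square, then every weak relation between events of different parties is an arc.

*Proof.* Take a shortest walk $w_0\to\dots\to w_k$ realizing a weak relation between different parties that is not an arc. By minimality, $w_0\to w_{k-2}$ is an arc, so $k=3$. The four events belong to distinct private settings. The relations among these are the forward ones, and none is strong. The walk or its contrapositive is therefore a Hardy square. ∎

### A. Faces without shared observables

*Proposition 3.* A reduced face with no shared observable and no Hardy square is a quantum void.

*Proof.* Call two settings of different parties *partners* if they are unrelated. By Lemma 3, any other two settings of different parties are joined by an arc.

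*Step 1: two properties of partners.* Both properties also hold with the parties exchanged.

(A) If $x$ has two partners $y,y'$, then every other setting $x'$ of Alice has an event with arcs into both $y$ and $y'$.

Suppose that (A) fails. Let $a,a',b,b'$ denote events of $x,x',y,y'$. There are three cases, and each produces a Hardy square.

- If $x'$ is related to neither $y$ nor $y'$, choose the events so that the relations present, if any, read $a\preceq a'$ and $b\preceq b'$. Then $(a,b,a',b')$ is a Hardy square.
- If $x'$ is related to just one of them, say $a'\to b'$, then the other relations can only read $a'\preceq a$ and $b\preceq b'$, for suitable $a$ and $b$. The opposite directions would relate $x$ to $y'$ or $x'$ to $y$. Then $(\bar a,\bar b',\bar a',\bar b)$ is a Hardy square.
- If $x'$ is related to both through different events, write $b\to a'\to b'$. Then $x$ is unrelated to $x'$, since it is unrelated to $y$ and $y'$. So $(a,b,a',b')$ is a Hardy square.

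(B) If $(x,y)$ and $(x',y')$ are disjoint pairs of partners, then $x,x'$ are related or $y,y'$ are related.

Otherwise the only possible relations join $x$ to $y'$ and $x'$ to $y$. Orienting them gives a Hardy square on the settings $(x,y',x',y)$.

We now use induction on the number of settings, and we may assume $m,n\ge2$. Call an event *minimal* if no arc enters it. No walk passes through a minimal event or through its complement. Deleting its setting therefore preserves all other relations and creates no Hardy square.

*Step 2: a minimal event $u$ whose setting has no partner.* Say $u$ belongs to Alice. It has an arc into each of Bob's settings. By Eq. (3), $T=S_u^\sharp$ commutes with all of Bob's operators, and his outcomes are constant on its range. So $p$ is the sum of the correlations generated by $T\psi$ and $(1-T)\psi$. The first is local. In the second, $u$ never occurs, so it is local by induction. This step is a dimension-free form of Proposition 1 of Ref. [5].

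For the rest of the proof, assume that every setting with a minimal event has a partner.

*Step 3: splitting the settings of one party.* Some event has both an incoming and an outgoing arc. Otherwise every setting would have a minimal event, and hence a partner. As $m,n\ge2$, there would be two disjoint pairs of partners, and (B) would give a walk of length two.

Among events with both kinds of arc, choose $w$ minimal for $\preceq$. Say it belongs to Bob's setting $y_0$. Every event with an arc into $w$ is then minimal. We note the following.

(C) If a setting $x$ has an event with an arc into $w$, then every partner of $x$ is unrelated to $y_0$, and every partner of $y_0$ is related to $x$.

To see this, let $v$ be an event of a partner of $x$. A relation $v\preceq w$ would pass through a minimal event, and $w\preceq v$ would relate $x$ to its partner. This proves the first part. The second follows from (B), since $x$ has a partner.

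Choose an event with an arc into $w$, and let $y$ be a partner of its setting. Let $I_1$ be the set of partners of $y$, and let $I_0$ contain Alice's other settings. By (A), applied to $y$ and $y_0$, every $x\in I_1$ has an event $u_x\to w$. For $x\in I_0$, let $u_x$ be the event with an arc into $y$. We claim that

$$u_x\preceq\bar u_{x'}\qquad(x\in I_1,\ x'\in I_0). \tag{8}$$

It suffices to show that $x$ and $x'$ are related. Indeed, the relation can be written as starting from the minimal event $u_x$, and $u_x\preceq u_{x'}$ would relate $x$ to $y$.

If $x'$ is a partner of $y_0$, use (C). If $x'$ has an event with an arc into $\bar w$, then $x$ and $x'$ are related through $w$.

In the remaining case $x'$ has an event $a'\to w$, and hence a partner $y'\ne y$. By (B), we may assume that $y$ and $y'$ are related. Write this relation as $v\to c\preceq v'$, where $c$ is an event of a setting $z$ of Alice. By (C), both $y$ and $y'$ are unrelated to $y_0$, so $z$ is unrelated to $y_0$. By (C) again, $z$ is related to both $x$ and $x'$. Since $x$ is unrelated to $y$, and $x'$ to $y'$, these relations are $u_x\preceq c$ and $a'\preceq\bar c$. Hence $u_x\preceq\bar a'$, which completes the proof of Eq. (8).

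*Step 4: the local model.* Put

$$X_i=\bigvee_{x\in I_i}S_{u_x},\qquad T_i=X_i^\sharp\qquad(i=0,1).$$

For each pair in Eq. (8), Lemma 3 gives an event $v$ of Bob with $u_x\to v$ and $u_{x'}\to\bar v$. Equation (3) then gives $T_0T_1=0$.

Let $q_i$ be the correlation generated by the vector $X_i\psi$, except that Alice always answers $\bar u_x$ when $x\notin I_i$. Then $p=q_0+q_1+r$. In the remainder $r$, Alice always answers $\bar u_x$, and Bob's weights are

$$r(v)=\langle E_v\rangle-\langle X_0E_v\rangle-\langle X_1E_v\rangle .$$

The projector $X_0$ commutes with the measurements in $I_0$. So $q_0$ respects the zeros of the face with $I_1$ deleted, and it is local by induction.

The correlation $q_1$ is local if $|I_1|=1$. If $|I_1|\ge2$, then by (A) every setting of Bob other than $y$ has an event $v$ with $u_x\to v$ for all $x\in I_1$. These settings are constant on $X_1\psi$, so $q_1$ is again local.

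It remains to show that $r(v)\ge0$. There is an $i$ such that every $u_x$ with $x\in I_i$ has an arc into the setting of $v$. If that setting has no partner in $I_1$, take $i=1$. Otherwise take $i=0$, which works by definition if the setting is $y$, and by (A) if it is not. By Eq. (3), $T_i$ commutes with $E_v$. Therefore

$$\langle X_iE_v\rangle=\langle X_iT_iE_v\rangle\le\langle T_iE_v\rangle ,$$

$$\langle X_{1-i}E_v\rangle=\langle X_{1-i}(1-T_i)E_v\rangle\le\langle(1-T_i)E_v\rangle .$$

Adding these gives $r(v)\ge0$. ∎

### B. A trace inequality

Shared observables need not commute, so they cannot simply serve as hidden variables. The following inequality takes the place of commutativity. It is the reason why only cycles of lengths three and five matter.

*Lemma 4.* Let $\Gamma$ be a graph with no cycle of length 3 or 5. Let $P_i$ be projectors indexed by its vertices, with $P_iP_j=0$ for distinct nonadjacent $i,j$. For every positive trace $\tau$,

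$$\tau(1)-\sum_i\tau(P_i)+\sum_{\text{edges }ij}\tau(P_iP_j)\ge0. \tag{9}$$

*Proof.* Put $H=\sum_iP_i$ and $W=(1-H)(2-H)/2$. The left side of Eq. (9) is $\tau(W)$.

Let $c_0=\tau(H)$. For $k\ge1$, let $c_k$ be the sum of $\tau(P_{i_1}\cdots P_{i_k})$ over the closed walks of length $k$ in $\Gamma$. By hypothesis, $c_1=c_3=c_5=0$. The matrix $(P_iP_j)_{ij}$ is the sum of its diagonal and off-diagonal parts, and the first acts as an identity on the second. The binomial theorem gives $\tau(H^k)=\sum_j\binom kjc_j$ for $k\ge1$. Explicitly,

$$\tau(H^2)=c_0+c_2,\qquad \tau(H^3)=c_0+3c_2,$$

$$\tau(H^4)=c_0+6c_2+c_4,\qquad \tau(H^5)=c_0+10c_2+5c_4 .$$

Now $4W^2(1+H)=4-8H+H^2+7H^3-5H^4+H^5$. Its trace is $4\tau(1)-4c_0+2c_2=4\tau(W)$. Hence $\tau(W)=\tau(W^2(1+H))\ge0$. ∎

### C. Faces with shared observables

An *odd bridge* is a sequence $x,P_1,\dots,P_k,y$ with $k\ge3$ odd, in which consecutive members are distinct and unrelated. Here the $P_i$ are shared observables, possibly repeated. The ends $x$ and $y$ are private settings of Alice and Bob that are not strongly related.

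*Proposition 4.* A reduced face with no Hardy square, triangle, pentagon or odd bridge is a quantum void.

*Proof.* Let $p$ be a quantum point of the face. We condition formally on the values of all shared observables and show that each conditional correlation is nonnegative and local.

*Step 1: a formal expectation.* Regard events as $\{0,1\}$-valued functions on the set of assignments. Let $\mathcal V$ be the span of the products $uv$, where $u$ is an event of Alice and $v$ is an event of Bob. We claim that there is a linear functional $\ell$ on $\mathcal V$ with $\ell(uv)=p(u,v)$.

Fix an assignment $\lambda_0$, and for each observable choose an event $z$ that is false in $\lambda_0$. Let $J$ range over sets of at most two mutually unrelated chosen events. Modify $\lambda_0$ by making true everything implied by a member of $J$. No event and its complement are both so implied, and the result is an assignment $\lambda_J$.

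The monomial $\prod_{z\in J'}z$ equals one at $\lambda_J$ exactly when every member of $J'$ is implied by a member of $J$. This condition defines a partial order on the sets $J$, so the monomials are linearly independent.

Define $\ell$ by the corresponding probability on $1$, on each $z$, and on each such monomial $zz'$ whose factors can be measured by different parties. This is unambiguous by Lemma 1 and the trace property. It gives $\ell(uv)=p(u,v)$ for unrelated observables. For related or identical observables, one of the four products vanishes identically, and its probability vanishes by Proposition 1 or Lemma 3. The other three products are then determined by the marginals. This proves the claim.

*Step 2: conditioning.* Let $s$ be the restriction of an assignment to the shared observables, and let $\chi_s$ be its indicator function. Let $\{P_i\}$ be the $\preceq$-maximal shared events that are false in $s$, one from each equivalence class. Join two of them in a graph $\Gamma$ if they are unrelated. (This is the link of a vertex in the standard cube complex of an ordered set with complementation [22].)

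Nonadjacent vertices satisfy $P_i\preceq\bar P_j$. They are therefore orthogonal, both as functions and as projectors. An assignment that differs from $s$ makes some $P_i$ true, and $\Gamma$ has no 3-cycle. Hence

$$\chi_s=\prod_i(1-P_i)=1-\sum_iP_i+\sum_{\text{edges }ij}P_iP_j .$$

Call a private setting *active* if neither of its events implies a shared event that is false in $s$. All other settings are determined by $s$. A walk between active events stays among active events. So active settings are never strongly related, and the zeros among them define a face covered by Proposition 3.

For an active setting $x$, let $N(x)$ be the set of vertices of $\Gamma$ unrelated to $x$. If $i\notin N(x)$, then $P_i$ implies an event of $x$. For each event $u$ of $x$ there is then a number $\varepsilon_i(u)\in\{0,1\}$ with

$$P_iu=\varepsilon_i(u)P_i,\qquad E_uP_i=\varepsilon_i(u)P_i. \tag{10}$$

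The second identity follows from Lemma 1, with $P_i'$ in place of $P_i$ when $x$ belongs to Bob.

Our hypotheses have two consequences. First, attaching a new vertex to $N(x)$ gives a graph with no cycle of length 3 or 5. In particular, $N(x)$ contains no edge. Second, for active settings $x$ of Alice and $y$ of Bob, no walk of even length, including length zero, joins $N(x)$ to $N(y)$.

Let $u$ and $v$ be active events of Alice and Bob, where either may also be the constant 1. Equation (10) now shows that $P_iuv$ and $P_iP_juv$ lie in $\mathcal V$. We can thus define

$$p_s(u,v)=\ell(\chi_suv)=p(u,v)+\sum_C\omega_C(u,v),$$

where $C$ runs over the connected components of $\Gamma$ and

$$\omega_C(u,v)=-\sum_{i\in C}\ell(P_iuv)+\sum_{\text{edges }ij\text{ of }C}\ell(P_iP_juv).$$

Extend $p_s$ to the other settings by the constant outcomes that $s$ dictates. Since $\sum_s\chi_s=1$, we have $p=\sum_sp_s$. It suffices to prove that each $p_s$ is local.

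*Step 3: extracting a quantum part.* Put $\Pi_C=\bigvee_{i\in C}P_i$. These projectors are mirrored and mutually orthogonal. Define projectors $A_C,B_C\le\Pi_C$ as follows.

1. If $C$ meets no $N(y)$ of Bob, put $A_C=\Pi_C$ and $B_C=0$.
2. Otherwise, if $C$ meets no $N(x)$ of Alice, put $A_C=0$ and $B_C=\Pi_C$.
3. Otherwise, by the absence of even walks, $C$ is bipartite, with Alice's sets $N(x)$ meeting only one side and Bob's only the other. Let $A_C$ be the sum of the $P_i$ on Alice's side, and $B_C$ the sum on Bob's.

In case 1, $\varepsilon_i(v)$ has a constant value $\varepsilon_C(v)$ on $C$, because unrelated events cannot imply opposite events. Case 2 is analogous. By Eq. (10), $B=\sum_CB_C$ commutes with Alice's active measurements, and $A'=\sum_CA_C'$ commutes with Bob's. Therefore

$$q(u,v)=\langle E_u(1-B)\,E_v(1-A')\rangle$$

is a quantum correlation on the active settings, and $q\le p$. By Proposition 3, $q$ is local.

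Now expand $q$. Cross terms between different components vanish. By Eq. (10), a component in case 3 contributes exactly $\omega_C(u,v)$. A component in case 1 contributes $-\varepsilon_C(v)\langle E_u\Pi_C\rangle$. Hence $p_s-q$ is a sum of terms

$$\varepsilon_C(v)\,h_C(u),\qquad h_C(u)=\langle E_u\Pi_C\rangle+\omega_C(u,1),$$

one for each component in case 1, and of analogous terms for case 2. In each term one party is deterministic. It remains to show that $h_C(u)\ge0$, the argument for case 2 being the same.

*Step 4: positivity.* Let $u$ be an event of $x$. Put $N=N(x)\cap C$, and let $O$ be the set of $i\in C\setminus N$ with $\varepsilon_i(u)=1$. For $u=1$, take $N=\emptyset$ and $O=C$. Let $R=\sum_{i\in N}P_i$, which is a projector. Terms containing a vertex with $\varepsilon_i(u)=0$ vanish, so

$$h_C(u)=\langle E_u(\Pi_C-R)\rangle-\sum_{i\in O}\langle P_i\rangle+\sum_{\text{edges }ij\text{ in }O\cup N}\langle P_iP_j\rangle .$$

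Put $P_*=\Pi_C-\bigvee_{i\in O}P_i$. Then $E_u\ge\Pi_C-P_*$. Since $\Pi_C-R$ is mirrored,

$$\langle E_u(\Pi_C-R)\rangle\ge\langle(\Pi_C-P_*)(\Pi_C-R)\rangle=\langle\Pi_C\rangle-\langle P_*\rangle-\sum_{i\in N}\langle P_i\rangle+\sum_{i\in N}\langle P_*P_i\rangle .$$

Thus $h_C(u)$ is at least the left side of Eq. (9), with unit $\Pi_C$, for the graph on $O\cup N\cup\{*\}$ in which $*$ is joined to $N$. This graph has no cycle of length 3 or 5. The projector $P_*$ is orthogonal to $P_i$ for $i\in O$, and $\langle\cdot\rangle$ is a trace on the algebra generated by mirrored projectors. Lemma 4 gives $h_C(u)\ge0$. ∎

### D. The classification

*Theorem.* Let $F$ be a reduced face, for any numbers $m,n$ of binary settings.

(a) If $F$ has a Hardy square, a triangle or a pentagon, it is not a quantum void. If it has none of these and no odd bridge, it is a quantum void.

(b) For each class of faces in Table I, the condition shown is necessary and sufficient for $F$ to be a quantum void.

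(c) $F$ contains a quantum point violating a CHSH inequality if and only if it has a Hardy square or a triangle.

**TABLE I.** Complete characterizations of quantum voids.

| Class of faces | Void if and only if there is no |
|---|---|
| No shared observable | Hardy square |
| At most two shared observables | Hardy square or triangle |
| One party has no private setting | Triangle or pentagon |
| All faces with $\min(m,n)\le3$ | Hardy square or triangle |

*Proof.* Part (a) combines Propositions 2 and 4.

For (b), suppose first that there are at most two shared observables. Then there is no pentagon, and an odd bridge would have $P_1=P_k$ and so give a triangle. With no shared observable there is no triangle either. Next, if one party has no private setting, there is no Hardy square and no odd bridge. Finally, if $\min(m,n)\le3$, then either there are at most two shared observables or one party has no private setting.

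Part (c) is proved in the Appendix. ∎

All the conditions can be tested in time polynomial in $m+n$. One computes reachability in $G$, inspects tuples of at most five observables, and searches for walks of a given parity.

For $m=n=2$, every void of Ref. [5] lies in a face of one of two kinds. In the first, an event has arcs into both settings of the other party. In the second, there are two shared observables and nothing else. Neither has a Hardy square or a triangle.

Larger voids cannot be recognized from the zeros of their two-setting restrictions alone. Take $m=n=3$ and the six zeros given by

$$a_i\to\bar b_{i+1},\qquad a_i\to b_{i+2}\qquad(i\bmod3).$$

A Hardy square would have to begin with some $a_i$, have third member $\bar a_j$, and end in Bob's setting $i$. But the relation between these last two settings starts from $a_j$, not $\bar a_j$. So the face is a void. It does contain nonlocal no-signaling points: let $a_3$ never occur, make the other settings uniform, and impose the perfect correlations $a_1=b_1,\bar b_2,b_3$ and $a_2=b_1,b_2,\bar b_3$. Yet only two of its zeros involve settings 1 and 2 of both parties, and those two alone allow a Hardy paradox.

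From four settings per party onward, CHSH inequalities no longer suffice. Let $u_1,u_2,u_3$ be shared, let $u_4$ be private to Alice and $u_5$ private to Bob, and impose $p(u_i,u_{i\pm2})=0$ wherever this is measurable. This face has a pentagon but no triangle or Hardy square. It contains nonlocal quantum points, although none of its quantum points violates a CHSH inequality.

## VI. FACES AS WITNESSES OF EVERY DIMENSION

The dimension used in Eq. (5) grows with the number of walk lengths. This growth is unavoidable, and it yields a dimension witness. For $d\ge2$, give each party $d$ settings, with events $a_1,\dots,a_d$ and $b_1,\dots,b_d$. Let $F_d$ be the face defined by

$$p(a_i,\bar b_j)=0\quad\big(i\le j,\ (i,j)\ne(1,d)\big),\qquad p(\bar a_i,b_j)=0\quad(i>j).$$

Its graph contains the ladder $a_1\to b_1\to a_2\to\dots\to b_d$, together with every shortcut except $a_1\to b_d$.

*Proposition 5.* A quantum point of $F_d$ is nonlocal if and only if $p(a_1,\bar b_d)>0$. Such points exist in local dimension $d$. None of them arises from a mixture of pure states that each have fewer than $d$ distinct nonzero Schmidt coefficients.

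*Proof.* Since $a_1\preceq b_d$, local points have $p(a_1,\bar b_d)=0$. Adding this zero gives a reduced face without shared observables, in which every setting of Alice is joined by an arc to every setting of Bob. That face has no Hardy square, so its quantum points are local by Proposition 3.

We have $L(a_1,b_d)=\{3,5,\dots,2d-1\}$. Equation (5) therefore gives a nonlocal point in dimension $d$.

For the last claim, each pure component of a mixture must itself respect the zeros, so consider a pure state. Let $D$ be the diagonal matrix of its nonzero Schmidt coefficients. Restrict the measurements to the local supports and transpose Bob's, so that $p(u,v)=\mathrm{Tr}(E_uDE_vD)$. An arc $u\to w$ gives

$$D\,\mathrm{ran}\,E_u\subseteq\ker E_{\bar w}\subseteq\mathrm{ran}\,E_w .$$

Hence $E_{\bar b_d}D^kE_{a_1}=0$ for $k=3,5,\dots,2d-1$. If $D$ has at most $d-1$ distinct eigenvalues, then $D$ is a linear combination of these powers. It follows that $p(a_1,\bar b_d)=0$. ∎

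Thus $F_d$ behaves as a void for all states of Schmidt number below $d$, and any nonlocality on it certifies Schmidt number at least $d$. For $d=2$ this is Hardy's paradox. Binary measurements were already known to witness arbitrary dimension through sufficiently large Bell violations [23], and Hardy tests with many outcomes have been proposed as Schmidt-rank witnesses [24]. Here the outcomes are binary, the bound is attained, and no threshold on the violation is needed.

## VII. DISCUSSION

For binary outcomes, the contact between the quantum set and the no-signaling boundary is largely governed by a directed graph. A chain of implications constrains quantum correlations as it constrains classical ones when it passes through a perfect correlation. Otherwise quantum theory can evade it, in a dimension set by the number of walk lengths. This determines all quantum zero patterns and all faces that allow a CHSH violation. Together with two constructions of local models, it gives the classification of voids in Table I.

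The classification is not complete for all faces. We have not decided those that contain an odd bridge but none of the three patterns. Such a face needs at least three shared observables and a private setting on each side. We conjecture that these faces are voids too.

No comparable criterion can exist for unrestricted numbers of outcomes. The perfect strategies of a classically unsolvable linear system game form a face without local points, and it is undecidable whether such a face contains a quantum point [25]. Scenarios with two settings and many outcomes, or with more parties, may still be tractable. For applications, the next step is to quantify how the witnesses of Sec. VI degrade when the zeros hold only approximately.

## APPENDIX: FACES WITHOUT CHSH VIOLATIONS

We prove part (c) of the Theorem. One direction is Proposition 2. For the other, let $F$ have no Hardy square and no triangle. Fix a quantum point, settings $x\ne x'$ of Alice, and settings $y\ne y'$ of Bob. We show that the correlation on these four settings is local.

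Call two settings *linked* if they have events with $u\preceq P\preceq w$ for a shared event $P$. If two settings of the same party are linked, their operators commute by Lemma 1, and the correlation is local. Assume that this does not happen.

*Case 1: a setting of Alice is linked to a setting of Bob.* Say $u\preceq P\preceq v$, with $u$ an event of $x$ and $v$ an event of $y$.

Suppose that $x'$ is related to the observable of $P$, or belongs to it. Since $x$ and $x'$ are not linked, $x'$ has an event $u'\preceq P$. Then $p(u,\bar v)=p(u',\bar v)=0$, and these two zeros define a void by Proposition 3. The same argument applies to $y'$.

We may therefore assume that $x'$ and $y'$ are unrelated to $P$. As there is no triangle, they are linked, say $u'\preceq R\preceq v'$. Lemma 1 gives

$$E_u\le P,\quad E_{u'}\le R,\quad E_{\bar v}\le\bar P',\quad E_{\bar v'}\le\bar R',$$

where a bar denotes the complementary projector. Take the values of $P$ and $R$ as a hidden variable, with weights $\langle PR\rangle$, $\langle P\bar R\rangle$, $\langle\bar PR\rangle$ and $\langle\bar P\bar R\rangle$. For each value, we allow only two of the events $u,u',\bar v,\bar v'$ to occur.

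- For $P\bar R$, give $u$ and $\bar v'$ the joint weights $\langle XY\rangle$, where $X\in\{E_u,P-E_u\}$ and $Y\in\{E_{\bar v'},\bar R'-E_{\bar v'}\}$.
- For $\bar PR$, treat $u'$ and $\bar v$ in the same way.
- For $PR$, give $u$ and $u'$ the weights $\langle E_uR'\rangle$ and $\langle E_{u'}P'\rangle$.
- For $\bar P\bar R$, give $\bar v$ and $\bar v'$ the weights $\langle\bar RE_{\bar v}\rangle$ and $\langle\bar PE_{\bar v'}\rangle$.

By the trace property, no weight exceeds that of the corresponding hidden value. The model reproduces the four marginals, the probabilities $p(u,\bar v')$ and $p(u',\bar v)$, and the zeros $p(u,\bar v)=p(u',\bar v')=0$. These numbers determine the correlation.

*Case 2: no two of the four settings are linked.* If $x$ were shared, it would form a triangle with $x'$ and $y$. By symmetry, all four settings are private.

Keep these four settings and every setting visited by a walk between their events. Any walk between events of retained settings extends to a walk between events of the original four, so it visits only retained settings. It meets no shared event, since the original four are private and unlinked and $F$ is reduced. The retained settings therefore define a face without shared observables, with the same relations as in $F$, all of them weak. A Hardy square of this face would be one of $F$. Proposition 3 now shows that the correlation is local. ∎

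## REFERENCES

[1] J. S. Bell, Physics **1**, 195 (1964).

[2] N. Brunner, D. Cavalcanti, S. Pironio, V. Scarani, and S. Wehner, Rev. Mod. Phys. **86**, 419 (2014).

[3] S. Popescu and D. Rohrlich, Found. Phys. **24**, 379 (1994).

[4] L. Hardy, Phys. Rev. Lett. **71**, 1665 (1993).

[5] A. Rai, C. Duarte, S. Brito, and R. Chaves, "Geometry of the quantum set on no-signaling faces," arXiv:1812.06057.

[6] J. F. Clauser, M. A. Horne, A. Shimony, and R. A. Holt, Phys. Rev. Lett. **23**, 880 (1969).

[7] T. Fritz, "Quantum analogues of Hardy's nonlocality paradox," Found. Phys. **41**, 1493 (2011).

[8] S. G. A. Brito, M. G. M. Moreno, A. Rai, and R. Chaves, "Nonlocality distillation and quantum voids," arXiv:1903.09289.

[9] K.-S. Chen, G. N. M. Tabia, C. Jebarathinam, S. Mal, J.-Y. Wu, and Y.-C. Liang, "Quantum correlations on the no-signaling boundary: self-testing and more," arXiv:2207.13850.

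[10] R. Ramanathan, J. Tuziemski, M. Horodecki, and P. Horodecki, "No quantum realization of extremal no-signaling boxes," arXiv:1410.0947.

[11] Y. Liu, H. Y. Chung, and R. Ramanathan, "(Almost-)quantum Bell inequalities and device-independent applications," arXiv:2309.06304.

[12] R. Cleve, P. Høyer, B. Toner, and J. Watrous, "Consequences and limits of nonlocal strategies," arXiv:quant-ph/0404076.

[13] S. Mansfield and T. Fritz, "Hardy's non-locality paradox and possibilistic conditions for non-locality," arXiv:1105.1819.

[14] M. Navascués, S. Pironio, and A. Acín, New J. Phys. **10**, 073013 (2008).

[15] A. Pakhunov, "No finite level of the NPA hierarchy is exact for the doubly-tilted CHSH functional near the critical tilt," arXiv:2607.13762.

[16] A. Chaturvedi, "No finite NPA level characterizes the complete quantum set in the simplest Bell scenario," arXiv:2607.14569.

[17] V. I. Paulsen, S. Severini, D. Stahlke, I. G. Todorov, and A. Winter, J. Funct. Anal. **270**, 2188 (2016).

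[18] B. Aspvall, M. F. Plass, and R. E. Tarjan, Inf. Process. Lett. **8**, 121 (1979).

[19] D. Boschi, S. Branca, F. De Martini, and L. Hardy, Phys. Rev. Lett. **79**, 2755 (1997).

[20] J. Bub and A. Stairs, "Contextuality in quantum mechanics: testing the Klyachko inequality," arXiv:1006.0500.

[21] A. A. Klyachko, M. A. Can, S. Binicioğlu, and A. S. Shumovsky, Phys. Rev. Lett. **101**, 020403 (2008).

[22] M. Roller, *Poc Sets, Median Algebras and Group Actions*, Habilitation thesis, Universität Regensburg (1998).

[23] T. Vértesi and K. F. Pál, Phys. Rev. A **79**, 042106 (2009).

[24] A. Mukherjee, A. Roy, S. S. Bhattacharya, S. Das, M. R. Gazi, and M. Banik, "Device independent Schmidt rank witness by using Hardy paradox," arXiv:1407.2146.

[25] W. Slofstra, J. Amer. Math. Soc. **33**, 1 (2020).
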